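\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}
\usepackage[textwidth=15cm,hcentering]{geometry}
\usepackage[colorlinks]{hyperref}
\swapnumbers

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\numberwithin{equation}{section}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\on}{\operatorname}
\newcommand{\oper}{\mathscr}
\newcommand{\h}{\widehat}
\newcommand{\Map}{\on{Map}}
\newcommand{\map}{\on{map}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ob}{\on{Ob}}
\newcommand{\Ar}{\on{Ar}}
\newcommand{\POp}{\mathbf{POp}}
\newcommand{\WOp}{\mathbf{WOp}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\pS}{\h{\mathbf{S}}}
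\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oF}{\oper{F}}
\newcommand{\oM}{\oper{M}}
\newcommand{\oO}{\oper{O}}
\newcommand{\oP}{\oper{P}}
\newcommand{\oQ}{\oper{Q}}
\newcommand{\pab}{\oper{P}a\oper{B}}
\newcommand{\pGT}{\h{\mathrm{GT}}}
\newcommand{\puGT}{\underline{\pGT}}

\title[A short proof of Horel's theorem]{A short proof of Horel's theorem on the profinite little $2$-disks operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Horel's theorem that the homotopy endomorphisms of the profinitely completed little $2$-disks operad form the profinite Grothendieck--Teichm\"uller monoid. Yoneda's lemma takes the place of the rigidification theorem for weak operads, and the centrality of the full twist takes the place of the computation of centralizers in free profinite groups. No model structure on strict operads or on profinite groupoids is needed.
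\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The purpose of this paper is to give a simpler proof of the following theorem of Horel \cite[Theorem 8.4]{horel}.

\begin{theo*}[\ref{theo-main}]
There is an isomorphism of monoids
\[\puGT\cong\on{End}_{\on{Ho}\WOp\pS}(\h{E_2}).\]
In particular, $\pGT$ is the group of homotopy automorphisms of $\h{E_2}$.
\end{theo*}

Let us first say what the two sides are.

\subsection*{The completed little disks operad}
The operad $\oper{E}_2$ of little $2$-disks can be encoded as a diagram of spaces $E_2$, whose values are the finite products of the spaces $\oper{E}_2(n)$. Completing each value gives a diagram $\h{E_2}$ of profinite spaces. Its values are products only up to homotopy, and such a diagram is called a weak operad. The endomorphisms in the theorem are taken in the homotopy category of weak operads.

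\subsection*{The Grothendieck--Teichm\"uller group}
Parenthesized braids form an operad in groupoids $\pab$ which is a model for $\oper{E}_2$. Drinfel'd's monoid $\puGT$ consists of the strict endomorphisms of the completion $\h{\pab}$ that fix all objects, and $\pGT$ is its group of units. The absolute Galois group of $\mathbb{Q}$ embeds in $\pGT$ \cite{drinfeld,ihara}, so by the theorem it acts faithfully on $\h{E_2}$ in the homotopy category.

\subsection*{Content of the present paper}
One has to show that every homotopy endomorphism comes from a strict one, and that distinct elements of $\puGT$ are not homotopic.

For the first point, Horel uses the rigidification theorem of Badzioch and Bergner \cite{badzioch,bergner}. He transports it from spaces to groupoids and describes the cofibrations in the Berger--Moerdijk model category of operads in groupoids. We use none of this. The objects of $\pab$ are generated by two operations, and the free operad on these is itself an object of the category that indexes our diagrams. Lifting a single vertex to a cofibrant replacement is then enough to make every map strict.

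For the second point, Horel shows that the outer action of $\puGT$ on $\h{F_2}$ is faithful, by means of the pentagon equation and a theorem on centralizers in free profinite groups. We observe instead that a homotopy between two elements of $\puGT$ is determined by its value in arity $2$. It is therefore a power of the full twist, which is central, and the two elements are equal.

Finally, Horel constructs a model structure on profinite groupoids and identifies it with one of Barnea and Schlank. We avoid it by passing from profinite spaces to ordinary spaces first, and to groupoids afterwards.

From \cite{horel} we take only the definitions needed to state the theorem. Apart from textbook material, our inputs are the basic properties of profinite spaces (Theorem \ref{theo-quick}), the equivalence $\oper{E}_2\simeq B\pab$ (Theorem \ref{theo-model}) and Drinfel'd's description of $\puGT$ (Definition \ref{defi-GT}). The original proof quotes all three as well.

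\subsection*{Related work}
The closest work after \cite{horel} is the proof of the framed analogue by Boavida de Brito, Horel and Robertson \cite{bhr}. It uses dendroidal objects, but still rests on a general comparison of strict and weak operads and on the model categories above. Blom and Moerdijk \cite{blom} place these completions in a general theory. Cyclic and higher genus versions are studied in \cite{singh,bonatto}.

Several ideas below are borrowed, although we give their proofs. The reduction to groupoids through the goodness of the pure braid groups is Horel's, and the goodness argument follows exercises of Serre \cite[I.2.6]{serre}. Construction \ref{cons-tilde} and Lemma \ref{lemm-unit} are Horel's way of handling the unit \cite[Section 6]{horel}. The existence half of Proposition \ref{prop-normal form} is an argument that Horel attributes to Fresse. Full twists appear as homotopies in Wahl's thesis \cite{wahl} and in Horel's computation of the fundamental group of the automorphism space, and rotations play the same role in Fresse's rational theorem \cite{fresse}. Proposition \ref{prop-strict} is in the spirit of the theory of flexible algebras, in which freeness on objects allows pseudomorphisms to be made strict \cite{bkp,lack,bourke}.

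\section*{Notations}

\begin{itemize}
\item $\Sp$, $\pS$ and $\G$ are the categories of simplicial sets, simplicial profinite sets and groupoids. Forgetting a topology is denoted by $|-|$.
\item $B\colon\G\to\Sp$ is the nerve and $\pi$ is its left adjoint, the fundamental groupoid. We write $\Ob$ and $\Ar$ for the sets of objects and arrows. Groups are regarded as groupoids with one object.
\item Operads are symmetric, have one color, and have operations in all arities $n\geq0$. An operad $\oO$ in sets or groupoids is \emph{reduced} if $\oO(0)=\oO(1)=\ast$.
\item $\Map^h(X,Y)$ is the derived mapping space and $[X,Y]$ is its set of components.
\item $F_n$ is the free group of rank $n$ and $K_n$ is the pure braid group on $n$ strands.
\end{itemize}

\section*{Sketch of the proof}

Write $N$ for the functor turning an operad into a diagram, and put $X=BN\pab$ and $Y=BN\h{\pab}$. In Section \ref{section-profinite} we show that $Y$ is a fibrant model for $\h{X}\simeq\h{E_2}$. We then have bijections
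\[[Y,Y]\cong[\h{X},Y]\cong[X,|Y|]\cong\{\text{operad maps }\pab\to|\h{\pab}|\}/\text{homotopy}\cong\puGT.\]
The second is an adjunction. The third is proved with Yoneda's lemma in Section \ref{section-groupoids}, and the fourth with the full twist in Section \ref{section-GT}.

\section{Weak operads}

\subsection*{Definitions}
We recall the setting of \cite[Section 2]{horel}. For a finite, possibly empty, sequence $\mathbf{a}=(a_1,\ldots,a_k)$ of nonnegative integers, let $T_{\mathbf{a}}$ be the free operad in sets on $k$ generators of arities $a_1,\ldots,a_k$. Let $\Psi$ be the category of these operads and all operad maps between them. A \emph{preoperad} in a category $\mathbf{C}$ is a functor $\Psi\op\to\mathbf{C}$. Preoperads form a category $\POp\mathbf{C}$.

If $\mathbf{C}$ has finite products, an operad $\oO$ in $\mathbf{C}$ defines a preoperad $N\oO$ with
\[N\oO(T_{\mathbf{a}})=\oO(a_1)\times\cdots\times\oO(a_k).\]
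A morphism of $\Psi$ is a list of operadic expressions, and it acts by evaluating them. For operads in sets, this says that $N\oO(T)=\Hom(T,\oO)$. The construction $N$ commutes with product preserving functors, such as $B$, $\Ob$, $\Ar$ and $|-|$.

Let $\mathbf{C}$ be $\Sp$ with its usual model structure, or $\pS$ with Quick's (Theorem \ref{theo-quick}). We give $\POp\mathbf{C}$ the projective model structure, whose fibrations and weak equivalences are levelwise. The model category $\WOp\mathbf{C}$ of \emph{weak operads} is the left Bousfield localization whose fibrant objects are the levelwise fibrant $Y$ for which all the maps $Y(T_{\mathbf{a}})\to\prod_iY(T_{a_i})$ are weak equivalences. As in any left Bousfield localization, derived maps into such a $Y$ can be computed before localizing. All our computations will therefore take place in $\POp\mathbf{C}$.

We view $\oper{E}_2$ as an operad in $\Sp$. We put $E_2=N\oper{E}_2$ and let $\h{E_2}$ be its levelwise profinite completion.

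\subsection*{Homotopies}
For preoperads $A,D$ in groupoids, let $\map(A,D)$ be the following groupoid. Its objects are the maps $A\to D$. An arrow $f\Rightarrow g$ is a family of natural isomorphisms $h_T\colon f_T\Rightarrow g_T$ such that $t^*h_T=h_{T'}t^*$ for all $t\colon T'\to T$ in $\Psi$.

For operads $\oP,\oQ$ in groupoids, let $\map(\oP,\oQ)$ be the groupoid whose objects are the operad maps. An arrow $u\Rightarrow v$ is a map of operads in sets $h\colon\Ob\oP\to\Ar\oQ$ which is, in each arity, a natural isomorphism from $u$ to $v$. In both cases we call the arrows \emph{homotopies}.

\begin{lemm}\label{lemm-nerve}
The functor $N\colon\map(\oP,\oQ)\to\map(N\oP,N\oQ)$ is an isomorphism.
\end{lemm}

\begin{proof}
Let $\oO,\oO'$ be operads in sets. By naturality for the inclusions $T_{a_i}\to T_{\mathbf{a}}$, a map $N\oO\to N\oO'$ is given by products of maps $\oO(n)\to\oO'(n)$. These form an operad map, since the unit, the permutations and the partial compositions are induced by morphisms $T_1\to T_\varnothing$, $T_n\to T_n$ and $T_{n+m-1}\to T_{(n,m)}$. Thus $N$ is fully faithful on operads in sets. Now apply this to the operads of objects and arrows of $\oP$ and $\oQ$. The conditions defining functors and natural isomorphisms can be checked factor by factor.
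\end{proof}

\section{Profinite groupoids and profinite spaces}\label{section-profinite}

\subsection*{Completion of groupoids}
We only complete connected groupoids with a finite set of objects $S$. Such a groupoid $C$ is isomorphic to $G[S]=G\times\on{Codisc}(S)$, where $G$ is the automorphism group of an object $s_0$ and $\on{Codisc}(S)$ has exactly one arrow between any two elements of $S$. A \emph{profinite groupoid} will mean a topological groupoid of this form with $G$ profinite, and maps between these are continuous functors.

Put $\h{C}=\h{G}[S]$. A functor out of $G[S]$ amounts to a map on objects, a homomorphism out of $G$, and a choice of images for the arrows $s_0\to s$ of $\on{Codisc}(S)$ with $s\neq s_0$. Hence $C\to\h{C}$ is the universal functor from $C$ to a profinite groupoid. Its image is dense. Moreover $\h{C\times D}=\h{C}\times\h{D}$, because a finite index subgroup of a product of two groups contains a product of finite index subgroups.

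\subsection*{Good groups}
A group $G$ is \emph{good} if $H^*(\h{G},\Lambda)\to H^*(G,\Lambda)$ is an isomorphism for every finite $G$-module $\Lambda$.

\begin{lemm}\label{lemm-good}
Every finite product of pure braid groups is finitely generated and good.
\end{lemm}

\begin{proof}
Forgetting a strand gives the classical decomposition $K_{n+1}\cong F_n\rtimes K_n$ \cite{fadell}. By induction on the total number of strands, it is enough to show that $G=L\rtimes H$ is good if $L$ is free of finite rank and $H$ is good.

The characteristic subgroups $L'\subset L$ of finite index are cofinal among the subgroups of finite index, since there are finitely many subgroups of each index. So every map from $G$ to a finite group factors through some $L/L'\rtimes H/H'$, where $H'$ is any sufficiently small normal subgroup of finite index acting trivially on $L/L'$. It follows that $\h{G}=\h{L}\rtimes\h{H}$.

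Let $\Lambda$ be a finite $G$-module. Then $H^j(\h{L},\Lambda)\to H^j(L,\Lambda)$ is an isomorphism of finite groups for every $j$. For $j=0$ this is clear. For $j=1$, cocycles on both sides are freely determined by their values on a basis of $L$. For $j\geq2$ both sides vanish, as free groups and free profinite groups have cohomological dimension at most $1$. Since $H$ is good, the map of Hochschild--Serre spectral sequences
\[H^i(\h{H},H^j(\h{L},\Lambda))\to H^i(H,H^j(L,\Lambda))\]
is an isomorphism on the second page, and hence on the abutments.
\end{proof}

\subsection*{Completion of classifying spaces}
We quote the following facts about profinite spaces.

\begin{theo}[Quick]\label{theo-quick}
The category $\pS$ is a simplicial model category whose cofibrations are the monomorphisms, and whose weak equivalences are the maps inducing isomorphisms on $\pi_0$, on profinite fundamental groups and on cohomology with finite local coefficients. Moreover:
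\begin{enumerate}
\item Degreewise completion $\Sp\to\pS$ is left Quillen, with right adjoint $|-|$, and preserves all weak equivalences.
\item For a finite group $\Gamma$, the maps $E\Gamma\to B\Gamma$ and $B\Gamma\to\ast$ are fibrations. Here $E\Gamma=B\on{Codisc}(\Gamma)$.
\item For a good group $G$, the map $\h{BG}\to B\h{G}$ is a weak equivalence.
\end{enumerate}
\end{theo}

The model structure is constructed in \cite{quickprofinite}, with a correction in \cite{quickcontinuous}, and the maps in (2) are among its generating fibrations. For (1) see \cite[Proposition 2.28]{quickprofinite}, and for (3) see \cite[Proposition 3.6]{quickremarks}.

\begin{prop}\label{prop-completion}
Let $C=G[S]$, with $G$ finitely generated and good and $S$ finite and nonempty. Then $\h{BC}\to B\h{C}$ is a weak equivalence in $\pS$, and $B\h{C}$ is fibrant.
\end{prop}

\begin{proof}
The inclusions $BG\to BC$ and $B\h{G}\to B\h{C}$ are simplicial homotopy equivalences in $\Sp$ and $\pS$ respectively. So the first claim follows from (1) and (3).

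We have $B\h{C}\cong B\h{G}\times E\Gamma$ for any group $\Gamma$ with as many elements as $S$. By (2), it remains to see that $B\h{G}$ is fibrant. Write $\h{G}$ as the limit of a tower of surjections of finite groups $G_k$. Let $U\to V$ be a trivial cofibration and let $f\colon U\to B\h{G}$ be a map. By (2), the map $\Map(V,BG_k)\to\Map(U,BG_k)$ is a trivial fibration. Hence the set $J_k$ of extensions to $V$ of the composite $U\to BG_k$ is nonempty, and any two of its elements are homotopic relative to $U$. This means that, as $1$-cocycles, they are conjugate by a continuous function $V_0\to G_k$ equal to $1$ on $U_0$. Such a function lifts to $G_{k+1}$ by a set-theoretic section preserving $1$. Therefore $J_{k+1}\to J_k$ is onto, and an element of $\lim_kJ_k$ is an extension of $f$.
\end{proof}

\section{Operads in groupoids}\label{section-groupoids}

\subsection*{The operad of objects}
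Let $\oF=T_{(0,2)}$ be the free operad on an operation $\star$ of arity $0$ and an operation $\mu$ of arity $2$. Let $q\colon\oF\to\oM$ be its quotient by the relations
\begin{equation}\label{e-unit}
\mu\circ_1\star=1=\mu\circ_2\star.
\end{equation}
Thus $\oM(0)=\{\star\}$, and for $n\geq1$ the set $\oM(n)$ consists of the fully parenthesized words in which each of $1,\ldots,n$ occurs once. The relations lie in arity $1$. So for every reduced operad in sets $\oO$, evaluation at $\mu$ is a bijection
\begin{equation}\label{e-universal}
\Hom(\oM,\oO)\cong\oO(2).
\end{equation}

\emph{Throughout this section, $\oP$ is an operad in groupoids with $\Ob\oP=\oM$, and $\oQ$ is a reduced operad in groupoids.}

\begin{cons}\label{cons-tilde}
Let $\widetilde{\oP}$ be the operad in groupoids with $\Ob\widetilde{\oP}=\oF$ in which an arrow $x\to y$ is an arrow $qx\to qy$ of $\oP$. Then $q$ extends to a map $q\colon\widetilde{\oP}\to\oP$ which is fully faithful and surjective on objects in each arity.
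\end{cons}

\begin{lemm}\label{lemm-unit}
Every operad map $w\colon\widetilde{\oP}\to\oQ$ is of the form $uq$ for an operad map $u\colon\oP\to\oQ$.
\end{lemm}

\begin{proof}
When $qx=qy$, let $e_{x,y}\colon x\to y$ be the arrow lying over the identity. These arrows are closed under composition, inverses and the operad operations. Therefore the relation
\[x\sim y\quad\Longleftrightarrow\quad qx=qy\text{ and }w(e_{x,y})\text{ is an identity}\]
is an operad congruence on $\oF$. It contains the relations \eqref{e-unit} because $\oQ(1)=\ast$. Hence $x\sim y$ whenever $qx=qy$.

If two arrows $\gamma\colon x\to y$ and $\gamma'\colon x'\to y'$ have the same image in $\oP$, then $\gamma'=e_{y,y'}\gamma e_{x',x}$, and so $w(\gamma')=w(\gamma)$. Thus $w$ descends to a map $u$ on the objects and arrows of $\oP$. This map respects composition and the operad structure, since objects, arrows and composable pairs of arrows all lift along $q$.
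\end{proof}

\subsection*{Making maps strict}

\begin{lemm}\label{lemm-restriction}
Let $s\colon A'\to A$ be a levelwise equivalence in $\POp\G$. For every $D$ in $\POp\G$, the functor $s^*\colon\map(A,D)\to\map(A',D)$ is fully faithful.
\end{lemm}

\begin{proof}
Let $h'\colon fs\Rightarrow gs$ be a homotopy. Since $s_T$ is an equivalence, there is a unique $h_T\colon f_T\Rightarrow g_T$ with $h_Ts_T=h'_T$. For $t\colon T'\to T$, the natural isomorphisms $t^*h_T$ and $h_{T'}t^*$ have the same source and target. They agree after precomposition with $s_T$, so they are equal.
\end{proof}

The next proposition is our substitute for the rigidification theorem.

\begin{prop}\label{prop-strict}
Let $p\colon A\to N\oP$ be a map in $\POp\G$ which is levelwise fully faithful and surjective on objects. Then $u\mapsto Nu\circ p$ is an equivalence of groupoids
\[\map(\oP,\oQ)\to\map(A,N\oQ).\]
\end{prop}

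\begin{proof}
The functor is fully faithful by Lemmas \ref{lemm-nerve} and \ref{lemm-restriction}.

For essential surjectivity, the point is that $\oF$ is an object of $\Psi$, so that the presheaf
\[\Ob N\widetilde{\oP}=\Psi(-,\oF)\]
is representable. Regard $q\colon\oF\to\oM$ as an object of $N\oP(\oF)$, and choose an object $a$ of $A(\oF)$ with $p(a)=q$. For $t\colon T\to\oF$ put $s(t)=t^*a$, so that $ps(t)=qt$. As $p$ is fully faithful, there is a unique way to define $s$ on arrows, compatibly with sources and targets, so that $ps=Nq$. By uniqueness, $s$ is functorial and natural in $T$. We obtain a map
\[s\colon N\widetilde{\oP}\to A,\]
which is a levelwise equivalence because $p$ and $Nq$ are.

Now let $f\colon A\to N\oQ$ be any map. By Lemmas \ref{lemm-nerve} and \ref{lemm-unit}, there is an operad map $u\colon\oP\to\oQ$ such that
\[fs=Nu\circ Nq=(Nu\circ p)s.\]
By Lemma \ref{lemm-restriction}, $f$ is homotopic to $Nu\circ p$.
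\end{proof}

\begin{coro}\label{coro-derived}
There is a weak equivalence
\[B\map(\oP,\oQ)\simeq\Map^h_{\POp\Sp}(BN\oP,BN\oQ)\]
which sends the component of $u$ to the class of $BNu$.
\end{coro}

\begin{proof}
Choose a trivial fibration $Z\to BN\oP$ in $\POp\Sp$ with $Z$ cofibrant. The nerve of a groupoid is a Kan complex, so the right hand side is the simplicial mapping space $\Map(Z,BN\oQ)$. Since $\pi$ is left adjoint to $B$, and $(BC)^{\Delta[k]}=B(C^{[k]})$ for every groupoid $C$, this space is isomorphic to $B\map(\pi Z,N\oQ)$. The map $\pi Z\to\pi BN\oP=N\oP$ is levelwise an equivalence and surjective on objects, so Proposition \ref{prop-strict} applies.
\end{proof}

\section{The Grothendieck--Teichm\"uller monoid}\label{section-GT}

\subsection*{Parenthesized braids}
Let $\on{Conf}_n$ be the space of $n$-tuples of distinct points of $\mathbb{C}$. For $x\in\oM(n)$, let $R_x\subset\on{Conf}_n$ be the convex set of real configurations whose points are ordered like the letters of $x$.

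\begin{cons}
The operad $\pab$ has $\Ob\pab=\oM$. An arrow $x\to y$ of $\pab(n)$ is a homotopy class of paths in $\on{Conf}_n$ from $R_x$ to $R_y$. Permutations act by relabeling. For paths $\gamma$ in $\on{Conf}_n$ and $\delta$ in $\on{Conf}_m$, the composite $\gamma\circ_j\delta$ is the class of the path
\begin{equation}\label{e-cabling}
(\gamma_1,\ldots,\gamma_{j-1},\ \gamma_j+\varepsilon\delta_1,\ldots,\gamma_j+\varepsilon\delta_m,\ \gamma_{j+1},\ldots,\gamma_n)
\end{equation}
for small $\varepsilon>0$. When $m=0$, this erases the $j$-th strand.
\end{cons}

The groupoid $\pab(n)$ is connected, has finitely many objects, and has automorphism groups isomorphic to $K_n$. The following result goes back to Fiedorowicz. See \cite{tamarkin}, and \cite[Part I, Chapters 5 and 6]{fresse}, where our operad is written $\mathit{PaB}_+$.

\begin{theo}\label{theo-model}
The simplicial operads $\oper{E}_2$ and $B\pab$ are connected by a zigzag of operad maps which are weak equivalences in each arity.
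\end{theo}

Completion of groupoids commutes with finite products, so we get a reduced operad in profinite groupoids $\h{\pab}$ and a map $\eta\colon\pab\to|\h{\pab}|$.

\begin{defi}\label{defi-GT}
The \emph{Grothendieck--Teichm\"uller monoid} $\puGT$ is the monoid of continuous operad endomorphisms of $\h{\pab}$ that are the identity on objects. Its group of units is $\pGT$.
\end{defi}

This is the operadic form of Drinfel'd's construction \cite[Section 4]{drinfeld}; see also \cite{fresse}. In his coordinates, such an endomorphism multiplies the braiding by $x_{12}^m$ and the associator by $f(x_{12},x_{23})$, where the $x_{ij}$ are the standard pure braids. He shows that the pairs $(m,f)\in\h{\Z}\times\h{F_2}$ which occur are the solutions of
\begin{gather*}
f(x,y)f(y,x)=1,\qquad f(z,x)z^mf(y,z)y^mf(x,y)x^m=1\quad\text{with }z=(xy)^{-1},\\
f(x_{12},x_{23}x_{24})f(x_{13}x_{23},x_{34})=f(x_{23},x_{34})f(x_{12}x_{13},x_{24}x_{34})f(x_{12},x_{23})\quad\text{in }\h{K_4}.
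\end{gather*}
We will not need these equations.

\subsection*{The full twist}
For $x\in\oM(n)$, let $\tau_x\colon x\to x$ be the class of the loop $t\mapsto e^{2\pi it}z$, where $z\in R_x$ and $0\leq t\leq1$.

\begin{lemm}\label{lemm-twist}
For every $\nu\in\h{\Z}$, the map $\tau^\nu\colon x\mapsto\tau_x^\nu$ is a homotopy from the identity of $|\h{\pab}|$ to itself. Every automorphism of $\mu$ in $\h{\pab}(2)$ equals $\tau_\mu^\nu$ for a unique $\nu$.
\end{lemm}

\begin{proof}
For a path $\gamma$ from $R_x$ to $R_y$, the square $(s,t)\mapsto e^{2\pi it}\gamma(s)$ shows that $\tau_y\gamma=\gamma\tau_x$. Rotation commutes with relabeling. It also commutes with formula \eqref{e-cabling}, which is $\mathbb{C}$-linear, so $\tau_x\circ_j\tau_y=\tau_{x\circ_jy}$. Thus $\tau$ is a homotopy from the identity of $\pab$ to itself, and so are its integer powers. The identities expressing this extend by continuity to all $\nu\in\h{\Z}$ and all arrows of $\h{\pab}$.

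The map $z_2-z_1$ is a homotopy equivalence $\on{Conf}_2\to\mathbb{C}^\times$. So $\tau_\mu$ generates $K_2\cong\Z$, which gives the second claim.
\end{proof}

\begin{prop}\label{prop-normal form}
Let $\oP$ be an operad in groupoids with $\Ob\oP=\oM$. Every operad map $\oP\to|\h{\pab}|$ is homotopic to exactly one map which is the identity on objects. The homotopies from the latter map to itself are the $\tau^\nu$ with $\nu\in\h{\Z}$.
\end{prop}

\begin{proof}
Put $\oQ=|\h{\pab}|$. The operads $\Ob\oQ$ and $\Ar\oQ$ are reduced, so \eqref{e-universal} applies to both.

\emph{Existence.} Given $u\colon\oP\to\oQ$, choose an arrow $u(\mu)\to\mu$ in the connected groupoid $\oQ(2)$. Let $h\colon\oM\to\Ar\oQ$ be the operad map sending $\mu$ to this arrow. Source and target are operad maps $\Ar\oQ\to\Ob\oQ$, so by \eqref{e-universal} the arrow $h(x)$ goes from $u(x)$ to $x$ for every $x$. For $\gamma\colon x\to y$ set
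\[v(\gamma)=h(y)\,u(\gamma)\,h(x)^{-1}.\]
Then $v$ is an operad map, because $u$ and $h$ are operad maps and the structure maps of $\oQ$ are functors. It is the identity on objects, and $h$ is a homotopy from $u$ to $v$.

\emph{Uniqueness.} Suppose that $u$ and $v$ are both the identity on objects, and let $h\colon u\Rightarrow v$ be a homotopy. By Lemma \ref{lemm-twist}, $h(\mu)=\tau_\mu^\nu$ for a unique $\nu$. Then $h=\tau^\nu$ by \eqref{e-universal}, and therefore
\[v(\gamma)=\tau_y^\nu\,u(\gamma)\,\tau_x^{-\nu}=u(\gamma)\]
for all $\gamma\colon x\to y$. The last equality also shows that every $\tau^\nu$ is a homotopy from $u$ to itself.
\end{proof}

\section{Proof of the main theorem}

Put $X=BN\pab$, $Y=BN\h{\pab}$ and $\oQ=|\h{\pab}|$, so that $|Y|=BN\oQ$. Let $\phi\colon\h{X}\to Y$ be adjoint to $BN\eta\colon X\to|Y|$.

\begin{theo}\label{theo-main}
The preoperad $Y$ is fibrant in $\WOp\pS$ and weakly equivalent to $\h{E_2}$. The map $g\mapsto BNg$ is an isomorphism of monoids
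\[\puGT\cong\on{End}_{\on{Ho}\WOp\pS}(Y)\cong\on{End}_{\on{Ho}\WOp\pS}(\h{E_2}).\]
It restricts to an isomorphism of groups $\pGT\cong\on{Aut}_{\on{Ho}\WOp\pS}(\h{E_2})$.
\end{theo}

\begin{proof}
At $T_{\mathbf{a}}$, the map $\phi$ is $\h{BC}\to B\h{C}$ for $C=\prod_i\pab(a_i)$. By Lemma \ref{lemm-good} and Proposition \ref{prop-completion}, $\phi$ is a levelwise weak equivalence and $Y$ is levelwise fibrant. The maps $Y(T_{\mathbf{a}})\to\prod_iY(T_{a_i})$ are isomorphisms, so $Y$ is fibrant in $\WOp\pS$. By Theorem \ref{theo-model}, a zigzag of levelwise weak equivalences connects $X$ to $E_2$. By Theorem \ref{theo-quick}(1), the same holds for $\h{X}$ and $\h{E_2}$. This proves the first sentence.

The map $g\mapsto BNg$ is a homomorphism from $\puGT$ to the monoid $[Y,Y]$, which we may compute in $\POp\pS$. To see that it is bijective, consider the composite
\[\puGT\longrightarrow[Y,Y]\xrightarrow{\ \phi^*\ }[\h{X},Y]\cong[X,|Y|]\cong\pi_0\map(\pab,\oQ).\]
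The map $\phi^*$ is bijective because $\phi$ is a weak equivalence. The next bijection comes from the levelwise Quillen adjunction $\POp\Sp\rightleftarrows\POp\pS$. No replacements are needed there, as $Y$ is fibrant and completion preserves all weak equivalences. The last bijection is Corollary \ref{coro-derived}.

The adjoint of $BNg\circ\phi$ is $BN(|g|\eta)$, so the composite sends $g$ to the class of $|g|\eta$. By the universal property of completion and its compatibility with products, $g\mapsto|g|\eta$ identifies $\puGT$ with the set of operad maps $\pab\to\oQ$ that are the identity on objects. By Proposition \ref{prop-normal form}, each homotopy class contains exactly one such map. So the composite is bijective, and hence so is its first arrow. The statement about groups follows by passing to units.
\end{proof}

\subsection*{Higher homotopy groups}
The same argument recovers Horel's description of the whole mapping space.

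\begin{coro}
There is a weak equivalence of spaces
\[\Map^h_{\WOp\pS}(\h{E_2},\h{E_2})\simeq\puGT\times B|\h{\Z}|,\]
where $\puGT$ is regarded as a discrete set.
\end{coro}

\begin{proof}
The Quillen adjunction and Corollary \ref{coro-derived} identify the left hand side with $B\map(\pab,\oQ)$. Proposition \ref{prop-normal form} gives the components and the automorphism groups of this groupoid.
\end{proof}

\subsection*{Forgetting the topology}
We also recover Horel's variant in which the completion is viewed as a weak operad in ordinary spaces. As in \cite{horel}, this needs one more input. By a theorem of Nikolov and Segal \cite{nikolov}, every finite index subgroup of a topologically finitely generated profinite group is open.

\begin{coro}
The action of $\puGT$ on $|Y|$ induces an isomorphism $\puGT\cong\on{End}_{\on{Ho}\WOp\Sp}(|Y|)$.
\end{coro}

\begin{proof}
The preoperad $|Y|=BN\oQ$ is fibrant in $\WOp\Sp$. Apply Corollary \ref{coro-derived} and Proposition \ref{prop-normal form} with $\oP=\oQ$. They identify the right hand side with the monoid of all endomorphisms of $\oQ$ that are the identity on objects. By the theorem of Nikolov and Segal, every endomorphism of the group $\h{K_n}$ is continuous, so this monoid is $\puGT$.
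\end{proof}

\end{document}
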